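\documentclass[12pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsthm,amsmath,amssymb,mathtools,bbm,booktabs}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rk}{rk}
\def\bs{\boldsymbol}
\def\ve{\varepsilon}
\def\wt{\widetilde}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}\def\cI{\mathcal{I}}\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}\def\cP{\mathcal{P}}\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}\def\cX{\mathcal{X}}\def\cZ{\mathcal{Z}}
\def\own{\mathrm{own}}

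\begin{document}

\title{\textbf{All-or-Nothing Identification of Counterfactuals in Dynamic Discrete Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper characterizes the counterfactuals that are identified in stationary dynamic discrete games when payoffs and discount factors are only partially identified. We give a linear condition, which can be checked without solving the game, under which the entire set of counterfactual equilibria is identified. If it fails, then under almost every lump-sum transfer two observationally equivalent models have no counterfactual equilibrium in common. The result allows arbitrary restrictions on the primitives and arbitrary counterfactuals. Under linear restrictions, we also obtain the dimension of the identified set. In entry-exit games, and more generally when every player can influence the state, identification is all or nothing: when the condition fails, any given nondegenerate summary of behavior is unidentified for almost every policy. In standard oligopoly specifications, lump-sum subsidies are identified without a normalization of the scrap value.
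\end{abstract}

\section{Introduction}

Dynamic games are estimated mainly to predict the effects of policies, such as environmental regulation or the smoothing of demand \citep[e.g.,][]{ryan12,cw13}. Choice probabilities do not identify the payoffs of these games \citep{rust94,mt02,psd08}, so applied work typically fixes a scrap value, a fixed cost, or the discount factor. For a single agent, it is known exactly which predictions are unaffected by the normalization of payoffs \citep{kss21}. For games, no such characterization has been available. \citet{kss17} use a duopoly example to argue that counterfactuals in games are not identified even when their single-agent analogues are. The difficulty is that a policy moves the strategies of a firm's rivals, and with them the transition law that the firm faces. These strategies solve a nonlinear system that may have many solutions. This paper gives a necessary and sufficient condition for identification that does not involve them.

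We obtain three sets of results. First, we characterize the identified counterfactuals. Call a change in a player's payoff \emph{neutral} if its present value does not depend on her own strategy, whatever Markov strategies her rivals use. Suppose that all models consistent with the data have the same counterfactual payoffs up to neutral changes, and the same counterfactual discount factor for each player who can move the state. Then they have the same counterfactual equilibria. Otherwise, two of them have disjoint sets of counterfactual equilibria under almost every lump-sum transfer, so that no equilibrium selection rule restores identification. We also determine the neutral changes explicitly for every transition law. Under linear restrictions, the condition says that a known polynomial matrix vanishes, and the generic rank of that matrix is the dimension of the identified set.

Second, we show that identification in games is all or nothing. In a single-agent model, some features of counterfactual behavior can be identified while others are not. Strategic interaction removes this middle ground when every player can influence the state. If our condition fails, then for almost every policy the data do not identify a given choice probability, the long-run number of firms, or any other given nonconstant analytic function of behavior. The argument also shows that the condition is necessary for a \emph{fixed} policy at almost every value of the known part of payoffs.

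Third, we apply the condition to the oligopoly models used in practice. If a firm's unknown costs depend only on its own state and action, the single-agent criterion remains exactly right in the game. The same holds with unknown competitive effects under a rank condition. Lump-sum subsidies are then identified, and so are changes in cross-ownership when firms share a discount factor. If unknown costs may depend freely on the states of rivals, almost no lump-sum subsidy is identified.

The qualifier ``almost every'' cannot be dropped from the general necessity results, because the observed equilibrium always survives the policy of doing nothing. Throughout, the state space is finite and the distribution of the private shocks is known.

\subsection{Related literature}

\citet{a10}, \citet{as14}, \citet{nt14}, and \citet{am20} establish identification or its failure for particular classes of counterfactuals. \citet{kss21} give necessary and sufficient conditions in single-agent models. \citet{kkls26} describe the single-agent identified set, including its dimension, and bound low-dimensional outcomes. Propositions \ref{prop_main} and \ref{prop_dim} below answer the corresponding questions on identification and dimension for games, where the closest work is \citet{kss17}. Proposition \ref{prop_nothing} has no single-agent counterpart.

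We use the model of \citet{am07} and \citet{psd08}; see \citet{acr21} for a survey. The representation of equilibrium as a linear system in payoffs comes from \citet{psd08} and rests on \citet{hm93}. We clear the matrix inverse in this system with the adjugate, as \citet{hks26} do. They hold choice probabilities at their observed values and obtain polynomials that identify the discount factor, whereas we treat the choice probabilities as variables. \citet{ll26} study how variation in transitions and in opponents' behavior identifies payoffs. Our question is what can be predicted when the primitives remain unidentified. Our genericity arguments solve the equilibrium conditions for the payoffs, a device of \citet{h73} that \citet{de10} apply to stochastic games.

In static games, adding a function of the rivals' actions to a player's payoff is strategically irrelevant \citep{mv78,mu04}. In dynamic problems, \citet{nhr99} introduce a different irrelevant change, potential-based shaping. \citet{ccs21} and \citet{skalse23} show that it describes the ambiguity in a single agent's expected rewards, and \citet{fr24} study the rewards consistent with an equilibrium of a game. \citet{dk11} and \citet{lsg11} prove that shaping preserves the equilibria of stochastic games. The converse in \citet{lsg11} chooses a transition law to suit the payoff change. Here the transition law is given, and Proposition \ref{prop_neutral} shows that there can be neutral changes of neither familiar type.

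Section \ref{sec:model} sets up the model, and Section \ref{sec:neutral} determines the neutral payoffs. Section \ref{sec:ident} contains the identification results. Section \ref{sec:examples} applies them to industry models, Section \ref{sec:numerical} works through a duopoly, and Section \ref{sec:conclusion} concludes. Proofs are collected in the Appendix.

\section{Dynamic Discrete Games and Counterfactuals}\label{sec:model}

Functions on finite sets are treated as column vectors, and matrices are set in bold. We write $\bs{1}$ for a vector of ones, $\rk(\bs{M})$ for the rank of $\bs{M}$, and $\adj(\bs{M})$ for its adjugate, which satisfies $\adj(\bs{M})\bs{M}=\det(\bs{M})\bs{I}$. ``Smooth'' means infinitely differentiable. ``Null'' and ``almost every'' refer to Lebesgue measure on the affine space in question.

\subsection{Framework and basic assumptions}

Players $i=1,\ldots,N$ observe a state $x$ in a finite set $\cX$. Player $i$ chooses $a_i$ from a finite set $\cA_i(x)$, one element of which is labeled $0$. Let $\cA(x)\coloneqq\prod_i\cA_i(x)$ and $\cZ\coloneqq\{(x,a):x\in\cX,\ a\in\cA(x)\}$. She receives $\pi_i(x,a)+\ve_i(a_i)$ and discounts the future by $\beta_i\in[0,1)$. The next state is drawn from $Q(\cdot|x,a)$. The shock vector $\ve_i$ is private information. Given the current state, it is independent of the past and of the other players' shocks, and it does not affect the transition.

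\begin{assumption}\label{assn_shock}
For each $(i,x)$, $\ve_i$ has a density and a finite mean. The surplus $S_{ix}(v)\coloneqq E[\max_k\{v_k+\ve_i(k)\}|x]$ is smooth, and $\nabla S_{ix}$ is a diffeomorphism from $\{v:v_0=0\}$ onto the set of strictly positive probability vectors on $\cA_i(x)$.
\end{assumption}

We maintain Assumption \ref{assn_shock} throughout. It covers logit, nested logit, and probit models. Following \citet{hm93} and \citet{am11}, define $\psi_{ix}(q)\coloneqq S_{ix}(v)\bs{1}-v$ for any $v$ with $\nabla S_{ix}(v)=q$. This function is smooth, and for a scalar $t$,
\begin{equation}\label{eq:psi}
t\bs{1}-v=\psi_{ix}(q)\quad\Longleftrightarrow\quad t=S_{ix}(v)\ \text{ and }\ q=\nabla S_{ix}(v).
\end{equation}

Let $\cP$ be the set of strictly positive profiles $p=(p_i(x))_{i,x}$ of conditional choice probabilities (CCPs). Its dimension is $n\coloneqq\sum_{i,x}n_{ix}$, where $n_{ix}\coloneqq|\cA_i(x)|-1$. Let $\psi_i(p)$ stack $\psi_{ix}(p_i(x))$ over $x$. For $\delta\in\mathbb{R}^{\cZ}$ and $V\in\mathbb{R}^{\cX}$, define the matrices $\bs{E}_i(p)$ and $\bs{\Lambda}(\beta)$ by
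\begin{align*}
[\bs{E}_i(p)\delta](x,k)&\coloneqq\sum_{a_{-i}}\delta(x,k,a_{-i})\prod_{j\neq i}p_j(a_j|x),\\
[\bs{\Lambda}(\beta)V](x,a)&\coloneqq V(x)-\beta\sum_{x'}Q(x'|x,a)V(x').
\end{align*}
Applying \eqref{eq:psi} to the choice-specific values shows that $p$ is a Markov perfect equilibrium if and only if there are value functions $V_1,\ldots,V_N$ such that
\begin{equation}\label{eq:equil}
\bs{E}_i(p)[\pi_i-\bs{\Lambda}(\beta_i)V_i]+\psi_i(p)=0,\qquad i=1,\ldots,N.
\end{equation}
An equilibrium exists by Brouwer's theorem \citep{am07}. We call $\theta=(\pi_i,\beta_i)_{i=1}^N$ a \emph{structure} and denote its set of equilibria by $\cE(\theta)$. The players, states, actions, transitions, and shock distributions form the \emph{environment}.

We next eliminate the value functions. Let $\bs{Q}_{ik}(x)$ be the row vector of transition probabilities from $x$ when player $i$ chooses $k$ and her rivals follow $p$, and let $\bs{Q}_{i0}$ be the square matrix with rows $\bs{Q}_{i0}(x)$. For a function $u(x,k)$ and $k\neq0$, define
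\begin{align*}
[\bs{B}_i(p,\beta)u](x,k)\coloneqq{}&\det(\bs{I}-\beta\bs{Q}_{i0})\,[u(x,k)-u(x,0)]\\
&+\beta[\bs{Q}_{ik}(x)-\bs{Q}_{i0}(x)]\adj(\bs{I}-\beta\bs{Q}_{i0})\,u(\cdot,0).
\end{align*}
With $V=(\bs{I}-\beta\bs{Q}_{i0})^{-1}u(\cdot,0)$, the right-hand side is the nonzero determinant times $u(x,k)-V(x)+\beta\bs{Q}_{ik}(x)V$. Hence the null space of $\bs{B}_i(p,\beta)$ is the range of $\bs{E}_i(p)\bs{\Lambda}(\beta)$. Setting $\bs{C}_i(p,\beta)\coloneqq\bs{B}_i(p,\beta)\bs{E}_i(p)$, we can write the equilibrium conditions as
\begin{equation}\label{eq:linear}
\bs{C}_i(p,\beta_i)\pi_i+\bs{B}_i(p,\beta_i)\psi_i(p)=0,\qquad i=1,\ldots,N.
\end{equation}
The entries of $\bs{C}_i(p,\beta)$ are polynomials in $(p,\beta)$ and do not involve the shock distribution.

\subsection{Counterfactuals and their identification}

The researcher knows the environment and observes an equilibrium $p^*$. Her maintained restrictions confine the structure to a set $\Theta$, which is arbitrary. The identified set is $\Theta^*\coloneqq\{\theta\in\Theta:p^*\in\cE(\theta)\}$, and we assume that it is nonempty.

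Let $\cG\coloneqq(\mathbb{R}^{\cZ})^N$ be the space of payoff profiles. Let $\cT\subset\cG$ be the subspace of \emph{lump-sum transfers}, for which $g_i(x,a)$ depends only on $(x,a_i)$. For $g\in\cG$, the structure $\theta+g$ has payoffs $\pi+g$ and the discount factors of $\theta$.

A \emph{counterfactual} has three parts. The first is a known new environment, whose objects carry a tilde. It may differ from the old one in every respect. The second is an arbitrary map $h$ from $\Theta$ to structures in the new environment. The third is a known additive change $g\in\wt{\cG}$. The structure $\theta$ then predicts the set $\wt{\cE}(h(\theta)+g)$.

The counterfactual is \emph{identified} if this set is the same for all $\theta\in\Theta^*$. It is \emph{identified up to selection} if some profile belongs to this set for all $\theta\in\Theta^*$. The second property is weaker, because it lets the researcher choose a convenient equilibrium for each structure. Our positive results establish the first property, and our negative results refute the second.

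\section{Neutral Payoffs}\label{sec:neutral}

Fix a player $i$ and a discount factor $\beta$. For $\delta\in\mathbb{R}^{\cZ}$, let $W^p(x)\coloneqq E^p[\sum_{t\geq0}\beta^t\delta(x_t,a_t)|x_0=x]$ be its present value when play follows $p$.

\begin{lemma}\label{lem_indiff}
For each $p\in\cP$, the following are equivalent: (a) $\bs{C}_i(p,\beta)\delta=0$; (b) $\bs{E}_i(p)[\delta-\bs{\Lambda}(\beta)W]=0$ for some $W$; (c) $W^{(q_i,p_{-i})}$ is the same for all strictly positive CCPs $q_i$ of player $i$.
\end{lemma}

We call $\delta$ \emph{neutral} for player $i$ if these conditions hold at every $p\in\cP$. The neutral payoffs form a linear space $\cD_i(\beta)$. It contains the space of \emph{shaping} terms $\cS(\beta)\coloneqq\{\bs{\Lambda}(\beta)\phi:\phi\in\mathbb{R}^{\cX}\}$, because the present value of $\bs{\Lambda}(\beta)\phi$ is $\phi$ under every $p$. A function of the rivals' actions alone is usually not neutral, since player $i$ can move the state to which they respond.

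Two definitions are needed to describe $\cD_i(\beta)$. First, any nonzero function on $\cA(s)$ can be written as a product $m(a_J)w(a_{-J})$, where $J$ is a set of players that contains $i$ and may contain everyone. There is a smallest such $J$, and the corresponding $m$ is unique up to scale (Appendix \ref{app:neutral}). We call $m$ the \emph{$i$-factor} of the function. Second, let $\tau_s\coloneqq\inf\{t\geq0:x_t=s\}$, and define
\[
\rho_s^p(x)\coloneqq E^p[\beta^{\tau_s}|x_0=x],\qquad
d_s^p(a)\coloneqq1-\beta\sum_{x'}Q(x'|s,a)\rho_s^p(x')>0,
\]
with $\beta^0=1$ and $\beta^\infty=0$. We call the state $s$ \emph{$i$-exogenous} if $\rho_s^p$ does not depend on $p_i$ and the $i$-factor of $d_s^p$ does not depend on $p$. We then denote this factor by $m_s(a_{J_s})$. Both requirements involve only $Q$ and $\beta$.

\begin{proposition}\label{prop_neutral}
A payoff $\delta$ belongs to $\cD_i(\beta)$ if and only if there are functions $\phi$ and $w_s$ such that
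\[
\delta(x,a)=[\bs{\Lambda}(\beta)\phi](x,a)+\sum_{s\ i\text{-exogenous}}\mathbbm{1}\{x=s\}\,m_s(a_{J_s})\,w_s(a_{-J_s}).
\]
\end{proposition}

\textit{Proof sketch.} Given behavior outside a state $s$, the present value lies on a line, and its position on the line is a ratio of two multilinear forms in the CCPs at $s$. Neutrality forces their $i$-factors to cancel. Changing behavior at one other state gives a second line in the same plane. The two lines either meet or are parallel, and in both cases they have the same $i$-factor unless behavior at $s$ is irrelevant. See Appendix \ref{app:neutral}.

If transitions do not depend on actions, every state is $i$-exogenous with $J_s=\{i\}$ and $m_s=1$. The neutral payoffs are then the functions of $(x,a_{-i})$, as in a static game. Other factors also occur.

\begin{example}[A neutral payoff that depends on the discount factor]
Two players choose from $\{0,1\}$ at a state $s$. Play remains at $s$ with probability $0$, $2/3$, or $1$ when $a_1+a_2$ equals $0$, $1$, or $2$, and otherwise moves to an absorbing state. As a $2\times2$ matrix, $d_s^p$ has determinant $\beta(3-4\beta)/9$. At $\beta=3/4$, it equals $2^{-a_1}2^{-a_2}$, so $\mathbbm{1}\{x=s\}2^{-a_1}w(a_2)$ is neutral for player 1 for every $w$. At every other $\beta\in(0,1)$, the state $s$ contributes only shaping terms.
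\end{example}

In most applications no state is $i$-exogenous. For a nonempty set $T\subsetneq\cX$, let $\zeta$ be the first date at which the state is outside $T$. For $x\in T$ and $s\notin T$, define the discounted exit probability $\rho^p_{i,T,s}(x)\coloneqq E^p[\beta_i^{\zeta}\mathbbm{1}\{\zeta<\infty,\,x_\zeta=s\}|x_0=x]$.

\begin{assumption}[Influence]\label{assn_infl}
$N\geq2$, $|\cX|\geq2$, and $|\cA_i(x)|\geq2$ for all $(i,x)$. For every player $i$ and every nonempty $T\subsetneq\cX$, there are $x\in T$ and $s\notin T$ such that $\rho^p_{i,T,s}(x)$ varies with $p_i$ for some $p_{-i}$.
\end{assumption}

The second sentence of Assumption \ref{assn_infl} holds if discount factors are positive, every state can be reached from every other, and each player can prevent a move into any given state. Indeed, some $s\notin T$ can then be reached in one step from some $x\in T$. Thus $\rho^p_{i,T,s}(x)$ is positive, and it tends to zero as $p_i$ approaches a strategy that prevents $s$. Players have this ability in entry-exit games, where the state records whether each firm chose to be active. Taking $T=\cX\setminus\{s\}$ in Assumption \ref{assn_infl} shows that $s$ is not $i$-exogenous, which gives the following corollary.

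\begin{corollary}\label{cor_shaping}
Under Assumption \ref{assn_infl}, $\cD_i(\beta_i)=\cS(\beta_i)$ for every $i$.
\end{corollary}

\section{Identification of Counterfactuals}\label{sec:ident}

\subsection{A necessary and sufficient condition}

Call player $i$ \emph{passive} if $Q(\cdot|x,a)$ never depends on $a_i$. In that case $\bs{Q}_{ik}(x)=\bs{Q}_{i0}(x)$, and $\cD_i(\beta)$ does not depend on $\beta$. We say that two structures in the same environment are \emph{equivalent}, written $\theta\sim\theta'$, if for every $i$,
\begin{equation}\label{eq:equiv}
\pi_i'-\pi_i\in\cD_i(\beta_i'),\qquad\text{and}\qquad\beta_i'=\beta_i\ \text{ unless $i$ is passive}.
\end{equation}
This relation is symmetric. It has the following equivalent form.

\begin{lemma}\label{lem_equiv}
$\theta\sim\theta'$ if and only if $\pi_i'-\pi_i+\cS(\beta_i)\subset\cD_i(\beta_i')$ for every $i$.
\end{lemma}

The next result does not use Assumption \ref{assn_infl}.

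\begin{proposition}\label{prop_main}
For any $\Theta$, $h$, and counterfactual environment, the following are equivalent.
\begin{enumerate}
\item[(a)] $h(\theta)\sim h(\theta')$ for all $\theta,\theta'\in\Theta^*$.
\item[(b)] The counterfactual is identified for every $g\in\wt{\cG}$.
\item[(c)] The counterfactual is identified up to selection for a non-null set of $g\in\wt{\cT}$.
\end{enumerate}
If $h(\theta)\not\sim h(\theta')$, then $\wt{\cE}(h(\theta)+g)\cap\wt{\cE}(h(\theta')+g)=\emptyset$ for almost every $g\in\wt{\cT}$.
\end{proposition}

\textit{Proof sketch.} Equation \eqref{eq:equil} expresses the transfer as a smooth function of the equilibrium $(p,V)$ of the first structure, and the two spaces have the same dimension. In these coordinates, the requirement that $p$ also be an equilibrium of the second structure is a polynomial equation, because $\psi$ cancels. It holds either everywhere or on a null set. Lemma \ref{lem_equiv} tells which. See Appendix \ref{app:main}.

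\subsection{Linear restrictions and the dimension of the identified set}

\begin{assumption}[Linear model]\label{assn_linear}
$\Theta=\{(r+c,\beta):c\in\cL\}$ and $h(r+c,\beta)=(\wt r+\bs{H}c,\wt\beta)$, where the payoff profiles $r$ and $\wt r$, the vectors of discount factors $\beta$ and $\wt\beta$, the subspace $\cL\subset\cG$, and the matrix $\bs{H}$ are known.
\end{assumption}

Here $r$ may be a variable profit estimated from prices and quantities, and $c$ is the unknown remainder. The subspace $\cL$ can express exclusion restrictions, symmetry across players, or linearity in parameters. Let $\bs{B}(p)$ and $\bs{C}(p)$ be block diagonal with blocks $\bs{B}_i(p,\beta_i)$ and $\bs{C}_i(p,\beta_i)$, and let $\cD\coloneqq\prod_i\cD_i(\beta_i)$. By \eqref{eq:linear}, the data determine $c$ up to an element of
\[
\cN(p^*)\coloneqq\{\nu\in\cL:\bs{C}(p^*)\nu=0\}.
\]
Also by \eqref{eq:linear}, a counterfactual equilibrium $\wt p$ of one structure in $\Theta^*$ is shared by all of them if and only if
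\begin{equation}\label{eq:pointwise}
\wt{\bs{C}}(\wt p)\bs{H}\cN(p^*)=\{0\}.
\end{equation}
This test requires the counterfactual equilibria. Condition (a) of Proposition \ref{prop_main} does not, as it reads
\begin{equation}\label{eq:condition}
\bs{H}\cN(p^*)\subset\wt{\cD}.
\end{equation}
Let the columns of $\bs{K}$ span $\bs{H}\cN(p^*)$, and define $\kappa\coloneqq\max_{p}\rk(\wt{\bs{C}}(p)\bs{K})$. Condition \eqref{eq:condition} holds if and only if $\kappa=0$. Because the minors of $\wt{\bs{C}}(p)\bs{K}$ are polynomials, the maximum is attained at almost every $p$. One rank computation at a randomly drawn profile therefore gives $\kappa$ with probability one.

\begin{proposition}\label{prop_dim}
Suppose Assumption \ref{assn_linear} holds. For almost every $g\in\wt{\cT}$, the identified set of counterfactual CCPs,
$\cI(g)\coloneqq\bigcup_{\theta\in\Theta^*}\wt{\cE}(h(\theta)+g)$,
is a finite union of smooth manifolds, the largest of which has dimension $\kappa$.
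\end{proposition}

\subsection{Identification of individual outcomes}

A researcher may care about a single number and not the whole equilibrium. An \emph{outcome} is a Borel function $f:\wt{\cP}\to\mathbb{R}$. It is \emph{nondegenerate} if each of its level sets is null. Every nonconstant analytic function qualifies. Examples are a CCP, a difference in log odds, and, when they are not constant, long-run averages of the number of firms or of a known consumer surplus.

Proposition \ref{prop_main} leaves room for such an outcome to be identified when the equilibrium is not. The next lemma rules this out. It states that the equilibria of two inequivalent games generically satisfy no prescribed relation. We allow the games to have different transitions, which is needed in Section \ref{sec:fixed}.

\begin{lemma}\label{lem_unrelated}
Consider two games with the same players, states, actions, and shock distributions, and with primitives $(\theta,Q)$ and $(\theta',Q')$. Mark the objects of the second game with a prime. Suppose the second game satisfies Assumption \ref{assn_infl} and
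\begin{equation}\label{eq:distinct}
\pi_i'-\pi_i+\cS(\beta_i)\not\subset\cD_i'(\beta_i')\quad\text{for some }i.
\end{equation}
Let $\cB\subset\cP\times\cP$ be null. Then, for almost every $g\in\cG$, no pair in $\cE(\theta+g)\times\cE'(\theta'+g)$ belongs to $\cB$.
\end{lemma}

\textit{Proof sketch.} If one player behaves differently in the two games at a state, each rival averages her payoffs there with two different sets of weights. The perturbation $g$ moves the two averages independently, so generically every player behaves differently at that state. Assumption \ref{assn_infl} spreads the difference to all states. The two equilibria can then be moved independently of each other. Appendix \ref{app:unrelated} makes this precise by counting dimensions.

\begin{proposition}[All or nothing]\label{prop_nothing}
Suppose the counterfactual game satisfies Assumption \ref{assn_infl} for every $\theta\in\Theta^*$. Then exactly one of the following holds.
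\begin{enumerate}
\item[(a)] The counterfactual is identified for every $g\in\wt{\cG}$.
\item[(b)] There are $\theta,\theta'\in\Theta^*$ such that, for each nondegenerate outcome $f$,
\[
f\big(\wt{\cE}(h(\theta)+g)\big)\cap f\big(\wt{\cE}(h(\theta')+g)\big)=\emptyset\quad\text{for almost every }g\in\wt{\cG}.
\]
\end{enumerate}
Case (a) occurs if and only if the counterfactual discount factors are identified and the counterfactual payoffs are identified up to shaping terms.
\end{proposition}

Here $g$ ranges over all additive changes, including those that depend on the rivals' actions.

\begin{remark}[A single agent]
Proposition \ref{prop_nothing} is false when $N=1$. Consider a firm with logit shocks, action $a\in\{0,1\}$, state $y$ equal to its lagged action, and unrestricted payoff $\pi(y,a)$. Let the counterfactual add $\pi(1,1)$ to the payoff of action 1 in both states. The data do not identify $\pi(1,1)$, so the counterfactual CCPs are not identified for any $g$. However, the difference between the log odds in the two states equals the cross-difference of the payoff in $(y,a)$. It is identified for every $g$.
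\end{remark}

\subsection{Identification of a fixed policy}\label{sec:fixed}

So far the data were fixed and the policy was generic. A policy of practical interest, such as a uniform subsidy, could lie in the exceptional set. We now fix the policy and let the known payoff $r$ be generic.

\begin{proposition}\label{prop_fixed}
Suppose Assumption \ref{assn_linear} holds with $\wt r=r$. Suppose the counterfactual keeps the players, states, actions, and shock distributions and satisfies Assumption \ref{assn_infl}. Fix $g$ and the true value $c^0\in\cL$, and assume that
\begin{equation}\label{eq:nonvoid}
(\bs{H}c^0+g-c^0)_i+\cS(\beta_i)\not\subset\wt{\cD}_i(\wt\beta_i)\quad\text{for some }i.
\end{equation}
Then, for almost every $r\in\cG$ and every $p^*\in\cE(r+c^0,\beta)$, the counterfactual is identified if \eqref{eq:condition} holds, and it is not identified up to selection otherwise.
\end{proposition}

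Condition \eqref{eq:nonvoid} excludes only ineffective policies. When it fails, \eqref{eq:equil} and Lemma \ref{lem_indiff} show that every equilibrium of the true game remains an equilibrium after the policy, for every $r$.

\section{Examples of Counterfactuals in Industry Models}\label{sec:examples}

Let $\cX$ be a product set with elements $x=(z,y_1,\ldots,y_N)$, where $z$ describes the market and $y_i$ describes firm $i$. Each firm has at least two actions, its action set does not depend on the state, and
\[
Q(x'|x,a)=Q_z(z'|z)\prod_{i}Q_i(y_i'|z,y_i,a_i).
\]
We call this an \emph{industry model} and $\omega_i\coloneqq(z,y_i)$ the firm's own state. Let $\cS_i^{\own}$ be the set of terms $\bs{\Lambda}(\beta_i)\phi$ with $\phi$ a function of $\omega_i$ alone. These terms depend only on $(\omega_i,a_i)$. They include the reallocation of value among fixed costs, entry costs, and scrap values studied by \citet{as14}.

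We impose Assumption \ref{assn_linear} with $\cL=\prod_i\cL_i$, so that $\cN(p^*)=\prod_i\cN_i(p^*)$, and consider three choices of $\cL_i$.
\begin{enumerate}
\item[(I)] All functions of $(\omega_i,a_i)$. Variable profits are known and costs depend on the firm's own state and action, as is common in applications of \citet{ep95} and \citet{bbl07}.
\item[(II)] All functions of $(\omega_i,a)$ that do not depend on $a_{-i}$ when $a_i=0$. Competitive effects are unknown, but the rivals' states are excluded, as in \citet{psd08}. The scrap value is unknown.
\item[(III)] All functions of $(x,a_i)$. Costs may depend on the rivals' states.
\end{enumerate}
The \emph{rank condition} holds for firm $i$ if, for each $\omega_i$, the matrix with entries $\prod_{j\neq i}p_j^*(a_j|\omega_i,y_{-i})$, rows indexed by $y_{-i}$, and columns indexed by $a_{-i}$ has full column rank.

\begin{proposition}\label{prop_industry}
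(a) Under (I), $\cN_i(p^*)=\cS_i^{\own}$ for every $p^*\in\cP$. (b) Under (II), $\cN_i(p^*)=\cS_i^{\own}$ if the rank condition holds, and $\cN_i(p^*)\not\subset\cS(\beta_i)$ otherwise. (c) Under (III), $\cN_i(p^*)\not\subset\cS(\beta_i)$ if $\beta_i>0$ and some rival is not passive.
\end{proposition}

In the first two cases, a large class of counterfactuals has an exact criterion with no exceptional set.

\begin{corollary}\label{cor_own}
Suppose that, for every firm, (I) holds or (II) holds with the rank condition. Let the counterfactual environment be an industry model, and let $(\bs{H}c)_i=\bs{H}_ic_i$, where $\bs{H}_i$ maps functions of the own state and action to functions of the own state and action. For every $g$, the counterfactual is identified if $\bs{H}_i\cS_i^{\own}\subset\wt{\cS}_i^{\own}$ for all $i$, and it is not identified up to selection otherwise.
\end{corollary}

The inclusion in Corollary \ref{cor_own} is the criterion that would apply if firm $i$ were alone in the market with state $\omega_i$. The single-agent classification of \citet{kss21} therefore carries over to these counterfactuals.

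\begin{example}[Lump-sum subsidies]\label{ex_lump}
Let $\bs{H}=\bs{I}$, and keep the environment and the discount factors. Under the payoff restrictions of Corollary \ref{cor_own}, every subsidy and every known change in variable profits is identified. So is the change in firm value at each counterfactual equilibrium, because $\bs{\Lambda}(\beta_i)\phi$ adds $\phi$ to the value both before and after the policy. Now impose Assumption \ref{assn_infl}. Under (III), or under (II) without the rank condition, Corollary \ref{cor_shaping} and Proposition \ref{prop_industry} show that \eqref{eq:condition} fails. This is the kind of failure that \citet{kss17} emphasize.
\end{example}

\begin{example}[Proportional entry subsidies]
Let $a_i\in\{0,1\}$ and $y_i'=a_i$, and assume (I). The entry cost is $c_i(z,1,1)-c_i(z,0,1)$, and the policy refunds a fraction $\lambda\neq0$ of it. Take $\nu=\bs{\Lambda}(\beta_i)\phi$ with $\phi=y_i$. Then $\bs{H}_i\nu-\nu=\lambda\mathbbm{1}\{y_i=0,a_i=1\}$. A shaping term that vanishes whenever $a_i=0$ is zero, so $\bs{H}_i\nu\notin\cS_i^{\own}$. The counterfactual is not identified for any $g$.
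\end{example}

\begin{example}[Cross-ownership]
Impose the payoff restrictions of Corollary \ref{cor_own}. Let firm $i$'s counterfactual payoff be $\sum_j\lambda_{ij}\pi_j$ plus its own shock, with everything else unchanged. This counterfactual has no single-agent analogue. If firms share a discount factor $\beta$, every linear combination of their shaping terms lies in $\cS(\beta)$, and the counterfactual is identified for every $g$. If instead Assumption \ref{assn_infl} holds and $\beta_i\neq\beta_j$ for some pair with $\lambda_{ij}\neq0$, then \eqref{eq:condition} fails (Appendix \ref{app:industry}).
\end{example}

\begin{example}[Unknown discount factors]
Drop Assumption \ref{assn_linear}, and let the counterfactual keep the environment and the discount factors. If $\Theta^*$ contains two values of $\beta_i$ for a firm that is not passive, condition (a) of Proposition \ref{prop_main} fails, however payoffs are transformed. Conversely, suppose that restrictions added to (II), such as those of \citet{hks26}, point identify the discount factors and that the rank condition holds. Added restrictions can only shrink $\Theta^*$, so the policies of Example \ref{ex_lump} are identified even if the scrap value is not.
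\end{example}

\section{Numerical Example: Duopoly Entry Model}\label{sec:numerical}

Two firms choose whether to be active, $a_i\in\{0,1\}$, and the state $y=(y_1,y_2)$ is the lagged action profile. Shocks are logit, $r=0$, and the common discount factor $\beta\in(0,1)$ is known. In the data, each firm is active with probability $1/2$ in every state, as it would be if $c=0$.

Under (III), the data are equally consistent with $c_2=0$ and
\[
c_1(y,a_1)=\alpha(y_1-\beta a_1)+\gamma(y_1y_2-\beta a_1/2)
\]
for any $(\alpha,\gamma)$, because $c_1=\bs{E}_1(p^*)\bs{\Lambda}(\beta)V$ with $V=\alpha y_1+\gamma y_1y_2$. The parameter $\alpha$ shifts the scrap value, and $\gamma$ lets it depend on the rival's presence. Specification (I) imposes $\gamma=0$ and leaves $\alpha$ free.

The policy pays $\log3$ to each active firm. Firm 2's payoff depends only on its own action, so it is now active with probability $3/4$. For firm 1, $c_1=\bs{\Lambda}(\beta)V+\beta\gamma a_1(a_2-1/2)$. After the shaping term is dropped, its expected payoff is $a_1(\log3+\beta\gamma/4)$ in every state. The counterfactual equilibrium is therefore unique, and
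\[
\wt p_1(1|y)=\frac{3\exp(\beta\gamma/4)}{1+3\exp(\beta\gamma/4)}.
\]
Table \ref{tab:duopoly} reports four values. The prediction never depends on $\alpha$. Under (I) it equals $3/4$. Under (III) it can be any number in $(0,1)$, so even the sign of the effect is unidentified.

\begin{table}[htbp]
\centering
\caption{Probability That Firm 1 Is Active}\label{tab:duopoly}
\begin{tabular}{lcccc}
\toprule
$\beta\gamma$ & $-8\log3$ & $-4\log3$ & $0$ & $4\log3$\\
\midrule
Data & 0.50 & 0.50 & 0.50 & 0.50\\
Counterfactual & 0.25 & 0.50 & 0.75 & 0.90\\
\bottomrule
\end{tabular}
\end{table}

We can also compute $\kappa$ under (III). Up to shaping terms, $\cN_i(p^*)$ is spanned by $a_j$ and $a_i(a_j-1/2)$, where $j$ is the rival. Evaluate $\bs{C}_i$ at a profile in which $j$ is active with probability $q(y_i)$, with $q(1)\neq q(0)$. Apart from the determinant, the two images are the nonzero constant $\beta[q(1)-q(0)]$ and the nonconstant function $q(y_i)-1/2$. They are linearly independent, so $\kappa=4$. For almost every lump-sum transfer, the identified set of the eight counterfactual CCPs has dimension four.

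\section{Conclusion}\label{sec:conclusion}

We have determined which counterfactuals are identified in finite dynamic discrete games. Apart from a null set of policies, identification holds exactly when the data determine the counterfactual payoffs up to neutral terms, along with the discount factor of every player who can move the state. When every player can influence the state, the neutral terms are the shaping terms, and a failure of the condition generically reaches each nondegenerate outcome. The usual exclusion restrictions protect lump-sum subsidies from the normalization of scrap values. Two questions remain: how to compute sharp bounds on outcomes when the condition fails, and how the condition changes when the shock distribution is unknown.

\appendix

\section{Proofs of Propositions and Lemmas}

We use four standard facts.
\begin{enumerate}
\item[(F1)] A real analytic function on a connected open set either vanishes identically or has a null zero set.
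\item[(F2)] A smooth map from a $k$-dimensional manifold to $\mathbb{R}^L$ has a null image if $k<L$, and it sends null sets to null sets if $k=L$.
\item[(F3)] If $\Phi:M\times\mathbb{R}^L\to\mathbb{R}^k$ is a smooth submersion, then for almost every $g$ the zero set of $\Phi(\cdot,g)$ is empty or a manifold of dimension $\dim M-k$ \citep[Chapter 2, Section 3]{gp74}.
\item[(F4)] A set defined by polynomial equations and inequalities, Boolean operations, and quantifiers over real variables is semialgebraic. Such a set is a finite disjoint union of smooth manifolds \citep[Chapter 2]{bcr98}.
\end{enumerate}

\subsection{Proof of Lemma \ref{lem_indiff}}

Statements (a) and (b) are equivalent because the null space of $\bs{B}_i(p,\beta)$ is the range of $\bs{E}_i(p)\bs{\Lambda}(\beta)$. The present value $W^{(q_i,p_{-i})}$ is the unique solution $W$ of
\[
\sum_kq_i(k|x)\,\big[\bs{E}_i(p)(\delta-\bs{\Lambda}(\beta)W)\big](x,k)=0,\qquad x\in\cX.
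\]
One vector $W$ solves this system for all strictly positive $q_i$ if and only if every term in brackets is zero. Hence (b) and (c) are equivalent. \qed

\subsection{Proof of Proposition \ref{prop_neutral}}\label{app:neutral}

\paragraph{Factors.} Identify a function $F$ on $\cA(s)$ with the multilinear form $F(q)=\sum_aF(a)\prod_jq_j(a_j)$ in the vectors $q_j\in\mathbb{R}^{\cA_j(s)}$. A nonzero form is homogeneous of degree one in each $q_j$. Its irreducible factors are therefore homogeneous in each $q_j$, and each $q_j$ appears in exactly one of them. The $i$-factor is the irreducible factor in which $q_i$ appears. It is unique up to scale by unique factorization. The multilinear forms divisible by an $i$-factor $m(a_J)$ are the products $m(a_J)w(a_{-J})$, and they form a linear space.

We need the following claim. If $d$ is a positive function on $\cA(s)$ and $R$ is any function on $\cA(s)$, then
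\begin{equation}\label{eq:ratio}
R(q)/d(q)\ \text{does not depend on }q_i\quad\Longleftrightarrow\quad\text{the $i$-factor of $d$ divides $R$},
\end{equation}
where $q$ ranges over profiles of strictly positive probability vectors. If the factor divides $R$, canceling it removes $q_i$. Conversely, fix a strictly positive probability vector $\bar q_i$. If the ratio does not depend on $q_i$, then $R(q)d(\bar q_i,q_{-i})=d(q)R(\bar q_i,q_{-i})$. Both sides are homogeneous of the same degree in each $q_j$, so this is a polynomial identity. The $i$-factor of $d$ cannot divide the nonzero polynomial $d(\bar q_i,q_{-i})$, which is free of $q_i$. It therefore divides $R$.

\paragraph{Sufficiency.} Shaping terms are neutral. Suppose $\delta$ vanishes outside an $i$-exogenous state $s$ and equals $R=m_sw_s$ at $s$. Its present value is
\[
W^p=\frac{R(p(s))}{d_s^p(p(s))}\,\rho_s^p.
\]
The vector $\rho_s^p$ does not depend on $p_i$, and hence neither does the function $d_s^p$. By \eqref{eq:ratio}, the ratio does not depend on $p_i(s)$. Thus $\delta$ is neutral.

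\paragraph{Necessity.} Let $\delta$ be neutral. For $W\in\mathbb{R}^{\cX}$, let $F_x^W$ denote the function $[\delta-\bs{\Lambda}(\beta)W](x,\cdot)$ on $\cA(x)$. The present value $W^p$ is the unique solution of the $|\cX|$ linearly independent equations $F_x^W(p(x))=0$. Fix any $p^0\in\cP$ and set $\phi=W^{p^0}$. It suffices to show, for each $s$, that either $F_s^\phi=0$, or $s$ is $i$-exogenous and $m_s$ divides $F_s^\phi$.

Write $p=(q,\sigma)$, where $q=p(s)$ and $\sigma$ collects the CCPs at the other states. The objects $\rho_s^p$ and $d_s^p$ depend only on $\sigma$, and we denote them by $\rho^\sigma$ and $d^\sigma$. Let $m^\sigma$ be the $i$-factor of $d^\sigma$. The solutions of the equations at $x\neq s$ form a line
\[
\ell^\sigma=\{U^\sigma+t\rho^\sigma:t\in\mathbb{R}\},\qquad U^\sigma(s)=0,\quad\rho^\sigma(s)=1.
\]
On this line $F_s^W=R^\sigma-td^\sigma$, where $R^\sigma\coloneqq F_s^{U^\sigma}$. Hence $W^p(s)=R^\sigma(q)/d^\sigma(q)$. Neutrality and \eqref{eq:ratio} imply that $m^\sigma$ divides $R^\sigma$, so that
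\begin{equation}\label{eq:divides}
m^\sigma\ \text{divides}\ F_s^W\quad\text{for every }W\in\ell^\sigma.
\end{equation}

If $R^\sigma$ is a scalar multiple of $d^\sigma$ for every $\sigma$, then $F_s^{W^p}=0$ for every $p$, and in particular $F_s^\phi=0$. Otherwise, $R^\sigma$ and $d^\sigma$ are linearly independent for all $\sigma$ in a nonempty open set $O$, which we take to be a product over states. For $\sigma\in O$ and $W\in\ell^\sigma$, the function $F_s^W$ is nonzero, and its $i$-factor is $m^\sigma$ by \eqref{eq:divides}.

Let $\sigma,\sigma'\in O$ differ at a single state $x$. The lines $\ell^\sigma$ and $\ell^{\sigma'}$ both lie in the plane defined by the equations at the states other than $s$ and $x$. If they are parallel or equal, then $\rho^\sigma=\rho^{\sigma'}$, because both vectors equal one at $s$. Hence $d^\sigma=d^{\sigma'}$ and $m^\sigma=m^{\sigma'}$. If not, they meet at a point $W$, and $m^\sigma$ and $m^{\sigma'}$ are both the $i$-factor of $F_s^W$. Changing one state at a time shows that $m^\sigma$ equals a fixed $m$ on $O$, up to scale. Divisibility by $m$ is a linear condition, and $d^\sigma$ is a rational function of $\sigma$. By (F1), $m$ divides $d^\sigma$ for every $\sigma$, and so it is the $i$-factor of every $d^\sigma$.

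It remains to show that $\rho^\sigma$ does not depend on $\sigma_i$. Since $R^\sigma/d^\sigma$ is not constant in $q$ for $\sigma\in O$, we can choose $q$ and $q'$ such that the rational function $b(\sigma)\coloneqq W^{(q,\sigma)}(s)-W^{(q',\sigma)}(s)$ is not identically zero. By neutrality, neither $b(\sigma)$ nor
$W^{(q,\sigma)}-W^{(q',\sigma)}=b(\sigma)\rho^\sigma$
depends on $\sigma_i$. Therefore $\rho^\sigma$ does not depend on $\sigma_i$ for the dense set of $\sigma_{-i}$ at which $b\neq0$, and by continuity for all $\sigma_{-i}$. Thus $s$ is $i$-exogenous with $m_s=m$, and $m_s$ divides $F_s^\phi$ by \eqref{eq:divides}. \qed

\subsection{Proof of Lemma \ref{lem_equiv}}

The function $\bs{E}_i(p)[\bs{\Lambda}(\beta)-\bs{\Lambda}(\beta')]V$ takes the value $(\beta'-\beta)\bs{Q}_{ik}(x)V$ at $(x,k)$. Apply $\bs{B}_i(p,\beta')$, and use $\bs{C}_i(p,\beta')\bs{\Lambda}(\beta')=\bs{0}$ and $\det(\bs{M})\bs{I}=\adj(\bs{M})\bs{M}$. This gives
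\begin{equation}\label{eq:beta}
[\bs{C}_i(p,\beta')\bs{\Lambda}(\beta)V](x,k)=(\beta'-\beta)[\bs{Q}_{ik}(x)-\bs{Q}_{i0}(x)]\adj(\bs{I}-\beta'\bs{Q}_{i0})V.
\end{equation}
The adjugate is invertible. Hence $\cS(\beta)\subset\cD_i(\beta')$ if and only if $\beta=\beta'$ or $\bs{Q}_{ik}(x)=\bs{Q}_{i0}(x)$ for all $(x,k,p)$. The latter holds exactly when $i$ is passive. Finally, the affine space $\pi_i'-\pi_i+\cS(\beta_i)$ lies in $\cD_i(\beta_i')$ if and only if both $\pi_i'-\pi_i$ and $\cS(\beta_i)$ do. \qed

\subsection{Proof of Proposition \ref{prop_main}}\label{app:main}

We work in the counterfactual environment, omit tildes, and write $\theta$ and $\theta'$ for two counterfactual structures. Suppose $(p,V)$ solves \eqref{eq:equil} for $\theta+g$. Then
\[
\bs{E}_i(p)(\pi_i'+g_i)+\psi_i(p)=\bs{E}_i(p)[\pi_i'-\pi_i+\bs{\Lambda}(\beta_i)V_i].
\]
By \eqref{eq:linear}, $p\in\cE(\theta'+g)$ if and only if
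\begin{equation}\label{eq:shared}
\bs{C}_i(p,\beta_i')[\pi_i'-\pi_i+\bs{\Lambda}(\beta_i)V_i]=0,\qquad i=1,\ldots,N.
\end{equation}
If $\theta\sim\theta'$, Lemma \ref{lem_equiv} shows that \eqref{eq:shared} always holds. Thus $\cE(\theta+g)\subset\cE(\theta'+g)$ for every $g\in\cG$, and symmetry gives equality. This proves that (a) implies (b). Since equilibria exist, (b) implies (c).

If $\theta\not\sim\theta'$, Lemma \ref{lem_equiv} shows that the polynomial system \eqref{eq:shared} does not hold identically in $(p,V)$. Its solution set is null by (F1). For $g\in\cT$, viewed as a profile of functions of $(x,a_i)$, equation \eqref{eq:equil} for $\theta+g$ says that $g=\Gamma(p,V)$, where
\begin{equation}\label{eq:Gamma}
\Gamma_i(p,V)\coloneqq\bs{E}_i(p)[\bs{\Lambda}(\beta_i)V_i-\pi_i]-\psi_i(p).
\end{equation}
The map $\Gamma$ is smooth, and its domain and $\cT$ both have dimension $n+N|\cX|$. Every transfer at which the two structures share an equilibrium lies in the image under $\Gamma$ of the solution set of \eqref{eq:shared}. This image is null by (F2). This proves the last statement of the proposition, and hence that (c) implies (a). \qed

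\subsection{Proof of Proposition \ref{prop_dim}}

Omit tildes, and let $\pi^0$ be the counterfactual payoff of one structure in $\Theta^*$. The other counterfactual payoffs are obtained by adding the vectors in the column space of $\bs{K}$. By \eqref{eq:linear}, $p\in\cI(g)$ if and only if
\[
\Phi(p,g)\coloneqq\bs{C}(p)(\pi^0+g)+\bs{B}(p)\psi(p)\in\mathbb{R}^n
\]
lies in the column space of $\bs{C}(p)\bs{K}$.

By (F4), we can partition $\cP$ into finitely many smooth manifolds $\cP_l$ such that, on $\cP_l$, the matrix $\bs{C}(p)\bs{K}$ has constant rank $\kappa_l$ and a fixed minor of that order does not vanish. Cramer's rule then gives a smooth $(n-\kappa_l)\times n$ matrix $\bs{R}_l(p)$ of full row rank whose null space is the column space of $\bs{C}(p)\bs{K}$. The map $g\mapsto\bs{C}(p)g$ sends $\cT$ onto $\mathbb{R}^n$, as can be seen from transfers with $g_i(x,0)=0$. Hence $\bs{R}_l(p)\Phi(p,g)$ is a submersion on $\cP_l\times\cT$. By (F3), for almost every $g$, each set $\cI(g)\cap\cP_l$ is empty or a manifold of dimension $\dim\cP_l-n+\kappa_l\leq\kappa$.

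If $\dim\cP_l=n$, then $\kappa_l=\kappa$ by (F1), and this dimension equals $\kappa$. The union of the other pieces is null. Applying (F2) to \eqref{eq:Gamma} shows that, for almost every $g\in\cT$, no equilibrium with payoffs $\pi^0+g$ lies in that union. An equilibrium exists, so $\cI(g)$ meets a piece of dimension $n$. \qed

\subsection{Proof of Lemma \ref{lem_unrelated}}\label{app:unrelated}

Let $L\coloneqq\dim\cG$, $\bs{\Lambda}_i\coloneqq\bs{\Lambda}(\beta_i)$, and $\bs{\Lambda}_i'\coloneqq\bs{\Lambda}'(\beta_i')$. Suppose $(p,V)$ and $(p',V')$ solve \eqref{eq:equil} for the two games at $g$, and $(p,p')\in\cB$. We show that $g$ lies in a null set. Define
\[
u_i\coloneqq\pi_i+g_i-\bs{\Lambda}_iV_i,\qquad\delta_i(V)\coloneqq\pi_i'-\pi_i+\bs{\Lambda}_iV_i.
\]
Then $g$ is an affine function of $(u,V)$, and the equilibrium conditions become
\begin{align}
\bs{E}_i(p)u_i+\psi_i(p)&=0,\label{eq:first}\\
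\bs{E}_i(p')[u_i+\delta_i(V)-\bs{\Lambda}_i'V_i']+\psi_i(p')&=0.\label{eq:second}
\end{align}
Record where behavior differs, and where the rivals' behavior differs, by
\[
\cK\coloneqq\{(i,x):p_i'(x)\neq p_i(x)\},\qquad
\cU\coloneqq\{(i,x):(j,x)\in\cK\text{ for some }j\neq i\}.
\]
There are finitely many possible sets $\cK$, so we may fix one.

\paragraph{Step 1: coordinates for the two equilibria.} Let $(i,x)\notin\cU$. The rows of $\bs{E}_i(p)$ and $\bs{E}_i(p')$ at $x$ coincide. Subtracting \eqref{eq:first} from \eqref{eq:second} gives $V_i'(x)\bs{1}-v_{ix}=\psi_{ix}(p_i'(x))$, where
\[
v_{ix}\coloneqq\big[\bs{E}_i(p)(\delta_i(V)+\beta_i'Q'V_i')\big](x,\cdot)-\psi_{ix}(p_i(x))
\]
and $(Q'V_i')(x,a)\coloneqq\sum_{x'}Q'(x'|x,a)V_i'(x')$. By \eqref{eq:psi},
\begin{equation}\label{eq:tied}
V_i'(x)=S_{ix}(v_{ix}),\qquad p_i'(x)=\nabla S_{ix}(v_{ix}),\qquad(i,x)\notin\cU.
\end{equation}
The first equations in \eqref{eq:tied} are a fixed-point problem for the entries of $V'$ outside $\cU$. Since $\nabla S_{ix}$ is a probability vector, the Jacobian of the fixed-point map has sup norm at most $\max_i\beta_i'<1$. By the contraction mapping and implicit function theorems, these entries are a smooth function of $p$, $V$, and the entries of $V'$ in $\cU$. Define
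\[
\xi\coloneqq\big(p,\ V,\ (V_i'(x))_{(i,x)\in\cU},\ (p_i'(x))_{(i,x)\in\cK\cap\cU}\big).
\]
The remaining entries of $p'$ are given by \eqref{eq:tied} on $\cK\setminus\cU$ and by $p_i'(x)=p_i(x)$ outside $\cK$. Thus $(p,p',V,V')$ is a smooth function of $\xi$. Let $\Xi$ be the open set of $\xi$ at which this function gives $p_i'(x)\neq p_i(x)$ for all $(i,x)\in\cK$. Our solution has $\xi\in\Xi$, and
\[
\dim\Xi=n+N|\cX|+|\cU|+\sum_{(i,x)\in\cK\cap\cU}n_{ix}.
\]

\paragraph{Step 2: counting dimensions.} Given $\xi\in\Xi$, consider \eqref{eq:first} at all pairs $(i,x)$ and \eqref{eq:second} at the pairs in $\cU$ as linear equations in $u\in\mathbb{R}^L$. Their number is
\[
n+N|\cX|+|\cU|+\sum_{(i,x)\in\cU}n_{ix}.
\]
They are linearly independent. Indeed, each equation involves a single block $u_i(x,k,\cdot)$. A block appears in one equation if $(i,x)\notin\cU$ and in two otherwise. In the latter case the two coefficient vectors are distinct probability vectors, and so they are not proportional. The pairs $(\xi,u)$ that solve these equations therefore form a smooth affine bundle $M$ over $\Xi$, with
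\[
\dim M=L-\sum_{(i,x)\in\cU\setminus\cK}n_{ix}.
\]
The perturbation $g$ is a smooth function on $M$. If $\cU\not\subset\cK$, then $\dim M<L$ because every $n_{ix}\geq1$, and $g$ lies in a null set by (F2). If $\cU\subset\cK$, then $\dim M=L$. The part of $M$ above a null subset of $\Xi$ is null, so by (F2) it suffices to confine $\xi$ to a null set.

\paragraph{Step 3: the case $\cU\subset\cK$.} If $(j,x)\in\cK$, then $(i,x)\in\cU\subset\cK$ for all $i\neq j$. As $N\geq2$, there is a set $T\subset\cX$ such that $\cK=\cU=\{1,\ldots,N\}\times(\cX\setminus T)$. The two profiles agree on $T$, so \eqref{eq:first} and \eqref{eq:second} imply
\begin{equation}\label{eq:onT}
\big[\bs{E}_i(p)(\delta_i(V)-\bs{\Lambda}_i'V_i')\big](x,k)=0\quad\text{for all }i,\ x\in T,\ k\in\cA_i(x).
\end{equation}

If $T=\emptyset$, then $p$ and $p'$ are coordinates of $\xi$, and $(p,p')\in\cB$ confines $\xi$ to a null set.

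If $T=\cX$, then $\xi=(p,V)$. By \eqref{eq:onT} and Lemma \ref{lem_indiff}, $\bs{C}_i'(p,\beta_i')\delta_i(V)=0$ for all $i$. By \eqref{eq:distinct}, this polynomial system does not hold identically, so its solution set is null.

Finally, let $T$ be nonempty and proper. Take any strictly positive CCPs $q_1$ of player 1, and let $\hat p=(q_1,p_{-1})$. Average \eqref{eq:onT} for $i=1$ with the weights $q_1(k|x)$, and iterate until the state leaves $T$. This gives
\begin{equation}\label{eq:exit}
V_1'(x)=b^{\hat p}(x;V)+\sum_{s\notin T}\rho^{\hat p}_{1,T,s}(x)V_1'(s),\qquad x\in T,
\end{equation}
where $b^{\hat p}(x;V)$ is the expected discounted sum of $\delta_1(V)$ before the exit, and both $b$ and $\rho$ are computed with $(\beta_1',Q')$. By Assumption \ref{assn_infl}, we can fix $x\in T$, $s\notin T$, and two choices of $q_1$ such that the difference between the two values of $\rho^{\hat p}_{1,T,s}(x)$ is not identically zero in $p_{-1}$. Subtracting the two versions of \eqref{eq:exit} eliminates $V_1'(x)$. What remains is a rational equation in $p$, $V$, and the entries of $V_1'$ outside $T$, all of which are coordinates of $\xi$. The coefficient of $V_1'(s)$ is not identically zero, so (F1) confines $\xi$ to a null set. \qed

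\subsection{Proof of Proposition \ref{prop_nothing}}

Under Assumption \ref{assn_infl} no player is passive, and Corollary \ref{cor_shaping} applies. Hence $h(\theta)\sim h(\theta')$ means that the two discount factors of each player agree and that her two payoffs differ by a shaping term. By Proposition \ref{prop_main}, case (a) occurs if and only if this holds for all $\theta,\theta'\in\Theta^*$.

Otherwise, choose $\theta,\theta'\in\Theta^*$ with $h(\theta)\not\sim h(\theta')$. By Lemma \ref{lem_equiv}, the two counterfactual games satisfy \eqref{eq:distinct}. For a nondegenerate $f$, the Borel set $\cB=\{(p,p'):f(p)=f(p')\}$ has null sections and is null by Fubini's theorem. Lemma \ref{lem_unrelated} gives (b). The two cases are exclusive because equilibria exist. \qed

\subsection{Proof of Proposition \ref{prop_fixed}}

Sufficiency of \eqref{eq:condition} follows from Proposition \ref{prop_main}. For necessity, define
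\[
\cB\coloneqq\big\{(p,p')\in\cP\times\cP:\ \bs{H}\cN(p)\not\subset\wt{\cD}\ \text{ and }\ \wt{\bs{C}}(p')\bs{H}\cN(p)=\{0\}\big\}.
\]
This set does not depend on $r$. It is semialgebraic by (F4), and hence measurable. For each $p$, its section is empty or lies in the zero set of a nonzero polynomial in $p'$. Thus $\cB$ is null.

Apply Lemma \ref{lem_unrelated} to the games $(c^0,\beta,Q)$ and $(\bs{H}c^0+g,\wt\beta,\wt Q)$, with $r$ as the common perturbation. Condition \eqref{eq:distinct} is \eqref{eq:nonvoid}. For almost every $r$, no pair $(p^*,\wt p)$ of a true baseline equilibrium and a true counterfactual equilibrium lies in $\cB$. If \eqref{eq:condition} fails at $p^*$, then \eqref{eq:pointwise} fails at every such $\wt p$. No counterfactual equilibrium is then shared by all structures in $\Theta^*$. \qed

\subsection{Proofs of Proposition \ref{prop_industry} and Corollary \ref{cor_own}}\label{app:industry}

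\paragraph{Parts (a) and (b).} Under both (I) and (II), $\cS_i^{\own}\subset\cN_i(p^*)$. Conversely, let $\nu\in\cN_i(p^*)$. Its value at $a_i=0$ depends only on $\omega_i$. Let $\phi$ be its present value when firm $i$ always chooses $0$. The transition of $\omega_i$ does not involve the rivals, so $\phi$ is a function of $\omega_i$. Then $\eta\coloneqq\nu-\bs{\Lambda}(\beta_i)\phi$ lies in $\cN_i(p^*)$ and vanishes whenever $a_i=0$. From the definition of $\bs{B}_i$, it follows that $\bs{E}_i(p^*)\eta=0$. Under (I), this says that $\eta=0$. Under (II), it says that each vector $\eta(\omega_i,k,\cdot)$ lies in the null space of the matrix in the rank condition. If that condition holds, then again $\eta=0$.

If the rank condition fails at some $\bar\omega_i$, let $w(a_{-i})$ be a nonzero vector in that null space, and fix $k\neq0$. The function $\eta=\mathbbm{1}\{\omega_i=\bar\omega_i,\,a_i=k\}\,w(a_{-i})$ is nonzero and lies in $\cN_i(p^*)$. If $\eta=\bs{\Lambda}(\beta_i)\phi$, its values at $a_i=0$ give $(\bs{I}-\beta_i\bs{Q}_{i0})\phi=0$. Then $\phi=0$, a contradiction.

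\paragraph{Part (c).} Since $\beta_i>0$ and some rival is not passive, there is a $V$ such that $\bs{\Lambda}(\beta_i)V$ depends on $a_{-i}$. The function $\nu=\bs{E}_i(p^*)\bs{\Lambda}(\beta_i)V$ of $(x,a_i)$ lies in $\cN_i(p^*)$ by Lemma \ref{lem_indiff}. If $\nu=\bs{\Lambda}(\beta_i)\phi$, then $\bs{E}_i(p^*)\bs{\Lambda}(\beta_i)(\phi-V)=0$, so $\phi=V$. This is impossible because $\nu$ does not depend on $a_{-i}$.

\paragraph{Corollary \ref{cor_own}.} We have $\cN(p^*)=\prod_i\cS_i^{\own}$. If the inclusions hold, so does \eqref{eq:condition}. Otherwise, for some $i$ and $\nu\in\cS_i^{\own}$, $\bs{H}_i\nu$ is a function of the own state and action that lies outside $\wt{\cS}_i^{\own}$. Part (a), applied in the counterfactual environment, gives $\wt{\bs{C}}_i(p,\wt\beta_i)\bs{H}_i\nu\neq0$ at every $p$. Hence \eqref{eq:pointwise} fails at every counterfactual equilibrium.

\paragraph{Cross-ownership.} Suppose that Assumption \ref{assn_infl} and \eqref{eq:condition} hold, $\lambda_{ij}\neq0$, and $\beta_i\neq\beta_j$. Then $\cS_j^{\own}\subset\cD_i(\beta_i)=\cS(\beta_i)\subset\cD_j(\beta_i)$. By \eqref{eq:beta} for player $j$,
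\[
[\bs{Q}_{jk}(x)-\bs{Q}_{j0}(x)](\bs{I}-\beta_i\bs{Q}_{j0})^{-1}\phi=0
\]
for all $(x,k)$ and all functions $\phi$ of $\omega_j$. The inverse maps the space of these functions onto itself. Thus the transition of $\omega_j$ does not depend on $a_j$, and $j$ is passive. This contradicts Assumption \ref{assn_infl}. \qed

\end{document}
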